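\documentclass[11pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcounter{claim}
\newenvironment{proof}
 {\noindent\setcounter{claim}{0}{\sc proof --- }}{\hfill$\Box$\par\vspace{2ex}}
\newenvironment{claim}
 {\par\refstepcounter{claim}\vspace{1ex}\noindent\itshape Claim \arabic{claim}: }{\par\vspace{1ex}}
\newenvironment{proofclaim}
 {\noindent\ignorespaces}{ Claim~\arabic{claim} follows.\par\vspace{1ex}}

\newcommand{\ov}{\overline}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbb F}

\title{Lines of bounded size in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

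\begin{document}

\maketitle

\begin{abstract}
By a theorem of De Bruijn and Erd\H{o}s, a nontrivial linear space has at least as many lines as points. Chen and Chv\'atal extended the notion of a line to $3$-uniform hypergraphs, where this theorem fails. They raised the problem of estimating $m(n,k)$, the least number of lines in a hypergraph on $n$ vertices whose lines have at most $k$ vertices each.

We prove that $\log_2 m(n,k)$ has order $\sqrt{\log_2 n\,\log_2(n/k)}$ for all $2\le k\le n/2$, and that the leading constant is $\sqrt2$ when $n/k$ tends to infinity more slowly than every power of $n$. The previous lower bounds on $m(n,k)$ were of order $(n/k)^2+\log n$. We also find the order of $m(n,k)$ itself for $k=O(n^{2/3})$. In particular, a hypergraph whose lines have $o(n^{2/3})$ vertices has at least $(1-o(1))n$ lines, whereas $o(n)$ lines are possible once $k/n^{3/4}$ tends to infinity.
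\end{abstract}

\section{Introduction}

Suppose that some proper subsets of an $n$-element set, $n\ge3$, are called lines, and that every two elements lie in exactly one of them. De Bruijn and Erd\H{o}s \cite{DBE} showed that there must then be at least $n$ lines. Finite projective planes attain this bound.

In such a \emph{linear space}, the lines can be recovered from the collinear triples. Chen and Chv\'atal \cite{CC} applied the same rule to an arbitrary family of triples. If $x$ and $y$ are distinct vertices of a $3$-uniform hypergraph $\cH$, then the \emph{line generated} by $x$ and $y$ is
\[
\ov{xy}=\{x,y\}\cup\{z:\{x,y,z\}\text{ is a hyperedge of }\cH\}.
\]
Lines are counted as sets, so many pairs may generate a single line. Two lines may now share many vertices, and one may even contain the other. The best known example comes from a finite metric space, with a hyperedge for each triple on which the triangle inequality is tight. The Chen--Chv\'atal conjecture says that the De Bruijn--Erd\H{o}s bound survives in that case, unless some line contains every point. We refer to \cite{Chv} for a survey.

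For general hypergraphs, Chen and Chv\'atal introduced the following extremal function.

\begin{prob}\label{prob.cc} (\cite{CC})
For $2\le k<n$, let $m(n,k)$ be the least number of lines in a $3$-uniform hypergraph on $n$ vertices in which every line has at most $k$ vertices. How does $m(n,k)$ grow?
\end{prob}

Throughout the paper, hypergraphs are $3$-uniform, logarithms are to base $2$, and
\[
r=n/k.
\]
Since the lines cover all pairs of vertices,
\begin{equation}\label{eq.pairs}
m(n,k)\ge \frac{n(n-1)}{k(k-1)}\ge r^2,
\end{equation}
and Steiner systems give equality in the first step. The other published results that we know of are the following.
\begin{itemize}
\item Chen and Chv\'atal \cite{CC} proved that $\log n\le m(n,n-1)\le 2^{O(\sqrt{\log n})}$. Their construction has lines containing almost all the vertices.
\item Aboulker, Bondy, Chen, Chiniforooshan, Chv\'atal and Miao \cite{ABCCCM} raised the lower bound to $(2-o(1))\log n$. As $m(n,k)\ge m(n,n-1)$, this applies to every $k$.
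\item Stronger lower bounds hold under structural assumptions. If no line contains all the vertices, then there are at least $n$ lines when no four vertices carry exactly two hyperedges \cite{BBC}, and $\Omega(n^{2/5})$ lines when the hyperedges are the collinear triples of a pseudometric betweenness \cite{ACHKS}.
\end{itemize}
Thus for $k=n/2$ these results place $m(n,k)$ between a logarithmic lower bound and the linear upper bound given by finite planes. For $k=n^{1-\varepsilon}$ with $0<\varepsilon<1/2$, they give only $m(n,k)\ge n^{2\varepsilon}$.

Our main result shows that the correct scale is the geometric mean of $\log n$ and $\log r$.

\begin{thm}\label{thm.main}
There is an absolute constant $C$ such that, for all $2\le k<n$,
\[
\frac14\cdot 2^{\sqrt{2\log n\,\log r}}\ \le\ m(n,k)\ \le\ C\,r^2(\log n)^2\cdot 2^{\sqrt{2\log n\,\log (er)}}.
\]
\end{thm}

Taking logarithms, we obtain the following answer to Problem~\ref{prob.cc}.

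\begin{cor}\label{cor.main}
Let $n\to\infty$, and fix $0<\varepsilon<1$.
\begin{enumerate}[(a)]
\item Uniformly for $2\le k\le(1-\varepsilon)n$, we have $\log m(n,k)=\Theta\big(\sqrt{\log n\,\log r}\big)$.
\item If $r\to\infty$ and $r=n^{o(1)}$, then $\log m(n,k)=(\sqrt2+o(1))\sqrt{\log n\,\log r}$.
\item If $k=\lfloor n^{1-\varepsilon}\rfloor$, then $\frac14 n^{\sqrt{2\varepsilon}}\le m(n,k)\le n^{\sqrt{2\varepsilon}+2\varepsilon+o(1)}$.
\end{enumerate}
\end{cor}

For shorter lines we can be more precise. We show that $m(n,k)=\Theta(n+r^2)$ when $k=O(n^{2/3})$, and that the De Bruijn--Erd\H{o}s bound holds asymptotically for every hypergraph whose lines have $o(n^{2/3})$ vertices (see Theorem~\ref{thm.short}). In particular, the Chen--Chv\'atal conjecture holds asymptotically for metric spaces whose lines are this short. On the other hand, $m(n,k)=o(n)$ as soon as $k/n^{3/4}\to\infty$ (see Corollary~\ref{cor.four}).

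These results have two limitations. For $k$ much larger than $n^{2/3}$, they determine the order of $\log m(n,k)$ but not that of $m(n,k)$. Also, the lower bound weakens as $k/n$ tends to $1$, and we do not study that range.

The lower bound of Theorem~\ref{thm.main} is proved in Section~\ref{sect.lower}, from an inequality valid in all hypergraphs. Section~\ref{sect.short} deals with short lines. Section~\ref{sect.upper} contains the construction that gives the upper bound, and ends with a conjecture.

\section{The lower bound for arbitrary hypergraphs}\label{sect.lower}

In this section, $\cH$ is a hypergraph on a set $V$ of $n\ge2$ vertices, and $m$ is its number of lines. It is convenient to put $\ov{xx}=V$ for every vertex $x$. The word \emph{line} is still reserved for a set generated by two distinct vertices. We write
\[
\cL=\{\ov{xy}:x,y\in V\},
\]
so that $|\cL|\le m+1$. The only property of lines that we need, besides $\ov{xy}=\ov{yx}$, is the following symmetry.

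\begin{fact}\label{fact.sym}
For any vertices $x$, $y$, $z$, we have $y\in\ov{xz}$ if and only if $z\in\ov{xy}$.
\end{fact}

Indeed, if the three vertices are distinct, then both statements say that they form a hyperedge. Otherwise both statements are true.

\begin{defi}
A sequence of vertices, with repetitions allowed, is \emph{scattered} if no line contains all of its terms.
\end{defi}

The logarithmic bound in \cite{CC} rests on the observation that a vertex is determined by the lines containing it. In \cite{ABCCCM}, vertices are also classified by the lines that join them to a few fixed vertices. We use a local form of these ideas.

\begin{lem}\label{lem.meet}
If $t\ge1$ and $(x,z_1,\dots,z_t)$ is scattered, then $\ov{xz_1}\cap\dots\cap\ov{xz_t}=\{x\}$.
\end{lem}

\begin{proof}
The intersection contains $x$. If it contained some $y\ne x$, then by Fact~\ref{fact.sym} the line $\ov{xy}$ would contain $z_1,\dots,z_t$ as well as $x$.
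\end{proof}

Aboulker, Chen, Huzhang, Kapadia and Supko \cite{ACHKS} study a line through its \emph{generator graph}, whose edges are the pairs that generate it. We weight each ordered pair of vertices by a normalized degree in the generator graph that contains it.

\begin{defi}
For $L\in\cL$ and $x\in V$, let
\[
d_L(x)=|\{z\in V:\ov{xz}=L\}|\qquad\text{and}\qquad D_L=\sum_{x\in V}d_L(x).
\]
The \emph{weight} of a pair $(x,z)\in V^2$ is
\[
w(x,z)=\frac{d_L(x)}{D_L},\qquad\text{where }L=\ov{xz}.
\]
\end{defi}

All weights are positive. Every ordered pair is counted in exactly one $D_L$, so
\begin{equation}\label{eq.total}
\sum_{L\in\cL}D_L=n^2.
\end{equation}

The idea of the next proof is as follows. A typical generator graph has about $n^2/m$ edges, so its edges cover at least about $n/\sqrt m$ vertices. Learning which line $x$ generates with a random vertex should therefore narrow down $x$ by a factor of at most about $\sqrt m$. If most sequences of length $t+1$ are scattered, then $t$ such lines usually identify $x$, and we expect $m^{t/2}$ to be at least about $n$. The difficulty is that generator graphs may be far from regular: if one of them is a star, its line says much about the centre and little about a leaf. To balance the two ends of each pair, we choose $t+1$ vertices at once and let each of them play the role of $x$.

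\begin{thm}\label{thm.key}
Let $t\ge1$, and let $\sigma$ be the proportion of sequences in $V^{t+1}$ that are scattered. Then
\[
m+1\ \ge\ \sigma^{1+2/t}\,n^{2/t}.
\]
\end{thm}

\begin{proof}
We bound the weights on average, first from above and then from below.

\begin{claim}\label{cl.pairs}
$\displaystyle\sum_{(x,z)\in V^2}w(x,z)\,w(z,x)\le m+1$.
\end{claim}

\begin{proofclaim}
For each $L\in\cL$, the pairs with $\ov{xz}=L$ contribute at most
\[
\sum_{x\in V}\sum_{z\in V}\frac{d_L(x)}{D_L}\cdot\frac{d_L(z)}{D_L}=1,
\]
and there are at most $m+1$ choices of $L$.
\end{proofclaim}

\begin{claim}\label{cl.stars}
Summing over all scattered sequences $(x,z_1,\dots,z_t)$, we have
\[
\sum\ \prod_{i=1}^t\frac1{w(x,z_i)}\ \le\ n^{2t}.
\]
\end{claim}

\begin{proofclaim}
Fix $(L_1,\dots,L_t)\in\cL^t$, and consider the scattered sequences with $\ov{xz_i}=L_i$ for every $i$, if there are any. By Lemma~\ref{lem.meet}, they all have the same first term $x$. Hence there are at most $\prod_i d_{L_i}(x)$ of them, and each contributes $\prod_i \big(D_{L_i}/d_{L_i}(x)\big)$. Together they contribute at most $\prod_i D_{L_i}$. By (\ref{eq.total}), the sum of this product over $\cL^t$ is $n^{2t}$.
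\end{proofclaim}

Now choose $x_0,\dots,x_t$ independently and uniformly from $V$. Let $S$ be the event that this sequence is scattered, and note that $S$ does not depend on the order of the terms. Define the nonnegative random variables
\begin{align*}
A_{ij}&=\frac{n^2}{m+1}\,w(x_i,x_j)\,w(x_j,x_i) &&(0\le i<j\le t),\\
B_i&=\mathbf 1_S\cdot n^{1-t}\prod_{j\ne i}\frac1{w(x_i,x_j)} &&(0\le i\le t).
\end{align*}
By Claim~\ref{cl.pairs}, each $A_{ij}$ has expectation at most $1$. By Claim~\ref{cl.stars}, each $B_i$ has expectation at most $n^{1-t}\cdot n^{2t}/n^{t+1}=1$. So the arithmetic mean $Y$ of these $(t+1)(t+2)/2$ variables has expectation at most $1$.

Suppose that $S$ occurs. For each ordered pair of distinct indices $(i,j)$, the factor $w(x_i,x_j)$ appears once among the $A$'s, and its reciprocal appears once among the $B$'s. The weights therefore cancel in the product, leaving
\[
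\prod_{i<j}A_{ij}\prod_iB_i
=\left(\frac{n^2}{m+1}\right)^{t(t+1)/2}n^{(1-t)(t+1)}
=\left(\frac{n^2}{(m+1)^t}\right)^{(t+1)/2}.
\]
By the inequality of arithmetic and geometric means, $Y\ge\big(n^2/(m+1)^t\big)^{1/(t+2)}$ on $S$. As $Y\ge0$ everywhere and $S$ has probability $\sigma$, we get
\[
\sigma\left(\frac{n^2}{(m+1)^t}\right)^{1/(t+2)}\le1,
\]
that is, $(m+1)^t\ge\sigma^{t+2}n^2$.
\end{proof}

If every line has at most $k$ vertices, then at most $mk^{t+1}$ sequences of length $t+1$ are not scattered. In that case
\begin{equation}\label{eq.sigma}
\sigma\ge1-\frac m{r^{t+1}}.
\end{equation}

\begin{cor}\label{cor.stair}
For all $2\le k<n$ and every integer $t\ge2$,
\[
m(n,k)\ge\min\left\{\tfrac12\,r^{t+1},\ \tfrac18\,n^{2/t}\right\}.
\]
\end{cor}

\begin{proof}
Take a hypergraph attaining $m=m(n,k)$. If $m<r^{t+1}/2$, then $\sigma\ge1/2$ by (\ref{eq.sigma}). Since $1+2/t\le2$, Theorem~\ref{thm.key} gives $2m\ge m+1\ge n^{2/t}/4$.
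\end{proof}

The lower bound in Theorem~\ref{thm.main} comes from a suitable choice of $t$.

\begin{thm}\label{thm.lower}
For all $2\le k<n$, we have $m(n,k)\ge\frac14\cdot2^{\sqrt{2\log n\,\log r}}$.
\end{thm}

\begin{proof}
Let $m=m(n,k)$. As $r>1$, there is a largest integer $t$ with $r^t\le2m$, and $t\ge2$ by (\ref{eq.pairs}). Then $m<r^{t+1}/2$, so Corollary~\ref{cor.stair} gives $8m\ge n^{2/t}$. Consequently,
\[
\log(4m)=\frac{\log(2m)+\log(8m)}2\ge\frac12\left(t\log r+\frac2t\log n\right)\ge\sqrt{2\log n\,\log r}.
\]
\end{proof}

\section{When each line has $O(n^{2/3})$ vertices}\label{sect.short}

We now show that, for short lines, arbitrary hypergraphs do essentially no better than linear spaces. The upper bound that we need comes from the standard recursive use of transversal designs, and we include a proof for completeness. Here and in the next section we use Bertrand's postulate: for every real $x\ge1$, there is a prime in $[x,2x]$.

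\begin{lem}\label{lem.design}
For all $2\le k<n$, we have $m(n,k)\le56\max\{n,r^2\}$.
\end{lem}

\begin{proof}
Fix $k$. For $n\ge2$, let $f(n)$ be the least number of blocks, each of size between $2$ and $k$, that cover every pair of an $n$-element set exactly once. If the hyperedges are the triples contained in a block, then the lines are precisely the blocks. So it suffices to bound $f(n)$. Deleting points shows that $f$ is nondecreasing, and $f(n)=1$ for $n\le k$.

Suppose that $n\le gs$ and $2\le g\le\min\{k,s\}$. Choose a prime $q\in[s,2s]$, and place the $n$ points on $g$ vertical lines of the affine plane $\F_q^2$, with at most $s$ on each. Each of the $q^2$ nonvertical lines contains at most $g$ of the points. These lines cover every pair with different first coordinates exactly once, and they cover no other pair. Treating each vertical line separately, we obtain
\begin{equation}\label{eq.rec}
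f(n)\le4s^2+g\,f(s).
\end{equation}

{\em Case 1:} $n\le k^2$. Take $g=s=\lceil\sqrt n\rceil\le k$. Then (\ref{eq.rec}) gives $f(n)\le5s^2\le20n$.

{\em Case 2:} $n>k^2$. We prove that $f(n)\le56n^2/k^2$ by induction on $n$. For $k<8$ this follows from $f(n)\le\binom n2$, so let $k\ge8$. Take $g=k$ and $s=\lceil n/k\rceil$; then $k<s\le2n/k<n$. By Case~1 and the induction hypothesis,
\[
k\,f(s)\le\max\left\{20ks,\ \frac{56s^2}k\right\}\le\max\left\{40n,\ \frac{28n^2}{k^2}\right\}\le\frac{40n^2}{k^2}.
\]
As $4s^2\le16n^2/k^2$, the bound follows from (\ref{eq.rec}).
\end{proof}

\begin{thm}\label{thm.short}
Let $2\le k<n$.
\begin{enumerate}[(a)]
\item If $k=O(n^{2/3})$, then $m(n,k)=\Theta(n+r^2)$.
\item If $k\le n^{2/3}$, then $m(n,k)\ge(1-k^3/n^2)^2\,n-1$.
\item If $k=o(n^{2/3})$ and $k\ge(1+\varepsilon)\sqrt n$ for a fixed $\varepsilon>0$, then $m(n,k)=(1+o(1))n$.
\end{enumerate}
\end{thm}

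\begin{proof}
(a) Here $r^3=\Omega(n)$, so Corollary~\ref{cor.stair} with $t=2$ gives $m(n,k)=\Omega(n)$. The rest is (\ref{eq.pairs}) and Lemma~\ref{lem.design}.

(b) Take a hypergraph attaining $m=m(n,k)$. We may assume that $m\le n$. For $t=2$, inequality (\ref{eq.sigma}) gives $\sigma\ge1-k^3/n^2\ge0$, and Theorem~\ref{thm.key} gives $m+1\ge\sigma^2n$.

(c) The lower bound is (b). By the prime number theorem, the least prime $q\ge\sqrt n$ is $(1+o(1))\sqrt n$, so $q\le k$ for large $n$. Take any $n$ points of $\F_q^2$, with the collinear triples as hyperedges. This hypergraph has at most $q^2+q=(1+o(1))n$ lines, each with at most $q$ vertices.
\end{proof}

\section{Hypergraphs with few lines}\label{sect.upper}

To go below $n$ lines, we must leave the class of linear spaces. We adapt the construction of Chen and Chv\'atal \cite{CC}, in which most vertices are strings and the remaining few are positions at which the strings are compared. There, the line generated by two strings contains all the strings, which is too long for our purpose.

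We make every vertex both a string and a position, and we compare two strings only when they belong to vertices with the same position. The strings are taken from a Reed--Solomon code \cite{RS}, so that any two of them agree in few positions. The resulting hypergraph has two kinds of lines. One kind records only a set of positions, and the other records only two positions and two symbols.

\begin{lem}\label{lem.code}
Let $q$ be a prime, and let $t$, $\ell$, $s$, $n$ be positive integers with $2\le t\le\ell\le q$, $s\le q^t$ and $2\le n\le\ell s$. There is a hypergraph on $n$ vertices in which every line has at most $ts$ vertices and the number of lines is at most
\[
\sum_{j=1}^t\binom\ell j+\binom\ell2q^2.
\]
\end{lem}

\begin{proof}
Choose $I\subseteq\F_q$ with $|I|=\ell$, and split the $n$ vertices into classes $V_i$ ($i\in I$) of size at most $s$. Assign to every vertex $x$ a polynomial $P_x$ over $\F_q$ of degree less than $t$, so that distinct vertices of the same class receive distinct polynomials. This is possible because $s\le q^t$. The hyperedges are
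\begin{itemize}
\item all triples contained in one class, and
\item all triples $\{x,y,z\}$ such that $x,y\in V_i$, $z\in V_j$, $i\ne j$ and $P_x(j)=P_y(j)$.
\end{itemize}

\begin{claim}\label{cl.same}
A line generated by two vertices of the same class is a union of at most $t$ classes.
\end{claim}

\begin{proofclaim}
For distinct $x,y\in V_i$, the definition gives
\[
\ov{xy}=V_i\cup\bigcup\big\{V_j: j\in I\setminus\{i\},\ P_x(j)=P_y(j)\big\},
\]
and the nonzero polynomial $P_x-P_y$ has at most $t-1$ roots.
\end{proofclaim}

\begin{claim}\label{cl.cross}
For $i\ne j$, the pairs with one vertex in $V_i$ and one in $V_j$ generate at most $q^2$ lines, all contained in $V_i\cup V_j$.
\end{claim}

\begin{proofclaim}
Let $x\in V_i$ and $z\in V_j$. No hyperedge meets three classes, so
\[
\ov{xz}=\{y\in V_i:P_y(j)=P_x(j)\}\cup\{y\in V_j:P_y(i)=P_z(i)\}.
\]
This set depends on $x$ and $z$ only through the two field elements $P_x(j)$ and $P_z(i)$.
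\end{proofclaim}

The two claims account for all the lines. Since $t\ge2$, they also show that every line lies within $t$ classes, and so has at most $ts$ vertices.
\end{proof}

\begin{thm}\label{thm.construction}
If $t\ge2$ is an integer and $2t^2\le k<n$, then
\[
m(n,k)\le8(er)^t+32(tr)^4+8(tr)^2k^{2/t}.
\]
\end{thm}

\begin{proof}
Let $s=\lfloor k/t\rfloor$ and $\ell=\lceil n/s\rceil$, so that $ts\le k$ and $\ell\ge tr>t$. We have $s\ge(k/t)(1-t/k)$ and $t/k\le1/(2t)$. Hence
\[
\ell\le\frac{tr}{1-t/k}+1\le tr\left(1+\frac1t\right)+1\le(t+2)r\le2tr.
\]
Choose a prime $q$ between $\max\{\ell,k^{1/t}\}$ and twice that number. Then $q\ge\ell$ and $q^t\ge s$, so Lemma~\ref{lem.code} applies. By the usual estimate for sums of binomial coefficients,
\[
\sum_{j=1}^t\binom\ell j\le\left(\frac{e\ell}t\right)^t\le(er)^t\left(1+\frac2t\right)^t\le8(er)^t.
\]
Moreover, $q^2\le4(\ell^2+k^{2/t})$, and therefore
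\[
\binom\ell2q^2\le2\ell^4+2\ell^2k^{2/t}\le32(tr)^4+8(tr)^2k^{2/t}.
\]
\end{proof}

We can now prove the upper bound in Theorem~\ref{thm.main}.

\begin{thm}\label{thm.upper}
Uniformly for $2\le k<n$, we have $m(n,k)=O\big(r^2(\log n)^2\cdot2^{\sqrt{2\log n\,\log(er)}}\big)$.
\end{thm}

\begin{proof}
Since $m(n,k)\le\binom n2$, we may assume that $n$ is large. If $k<\sqrt n$, then $r^2>n$, and Lemma~\ref{lem.design} gives $m(n,k)\le56r^2$. So let $k\ge\sqrt n$, that is, $r\le\sqrt n$. Put
\[
u=\sqrt{\frac{2\log n}{\log(er)}},\qquad t=\lceil u\rceil,\qquad E=\sqrt{2\log n\,\log(er)},
\]
and note that $E=u\log(er)=(2/u)\log n$. For large $n$ we have $2\le t\le2\sqrt{\log n}$, and so $2t^2\le\sqrt n\le k$. Thus Theorem~\ref{thm.construction} applies.

From $u\le t\le u+1$ we get $(er)^t\le er\cdot2^E$ and $k^{2/t}\le n^{2/u}=2^E$. From $\log n\ge2\log r$ we get $E\ge2\log r$, so that $r^4\le r^2\cdot2^E$. Each of the three terms in Theorem~\ref{thm.construction} is therefore $O(t^4r^22^E)$, and $t^4\le16(\log n)^2$.
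\end{proof}

The case $t=4$ of Theorem~\ref{thm.construction} shows that Theorem~\ref{thm.short}(a) cannot be extended beyond lines of size $O(n^{3/4})$.

\begin{cor}\label{cor.four}
For $32\le k<n$, we have $m(n,k)=O(r^4+r^2\sqrt k)$. In particular, $m(n,k)=o(n)$ whenever $k/n^{3/4}\to\infty$.
\end{cor}

So the line size at which a linear lower bound ceases to hold lies between $n^{2/3}$ and $n^{3/4}$. We have not been able to locate it. Corollary~\ref{cor.stair} gives $m(n,k)=\Omega(\min\{n,r^3\})$, while our construction uses about $r$ classes and at least as many symbols, which leads to the term $r^4$. We expect the construction to be the one that is tight.

\begin{conj}
For all $2\le k<n$, we have $m(n,k)=\Omega(\min\{n,r^4\})$.
\end{conj}

Together with (\ref{eq.pairs}), Lemma~\ref{lem.design} and Corollary~\ref{cor.four}, this would determine the order of $m(n,k)$ for all $k\le n^{4/5}$.

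\end{document}
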